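# A short proof of the Rosenthal–Schmeisser theorem on Morrey spaces and their preduals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenthal and Schmeisser proved that an $L_p(\ell_q)$-bounded family of operators satisfying the Soria–Weiss size condition acts on Morrey spaces and on the closure of the test functions in them, and that the dual family acts on the preduals. We derive all three assertions from one local inequality, proved with one cutoff and Hölder's inequality. We use no duality theorem for Morrey spaces, no Muckenhoupt theory and no kernel representation.

## 1. The theorem

Fix $1<p,q<\infty$ and $-n/p<r<0$, and put
$$\lambda=n/p+r\in(0,n/p).$$
Functions on $\mathbb R^n$ take values in $\mathbb C$, $\ell_q$ or $\ell_{q'}$. We write $|f|$ for the pointwise norm, $\|f\|_p$ for the $L_p$ norm of $|f|$, and $\langle f,g\rangle=\int\sum_j f_jg_j$. Let $\mathcal D=C_c^\infty(\mathbb R^n)$, and let $\mathcal D(\ell_q)$ consist of the sequences in $\mathcal D$ with finitely many nonzero entries. The letter $B$ denotes an open ball with centre $x$ and radius $R$.

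The **Morrey spaces** $M$ and $M(\ell_q)$ are defined by the norm
$$\|f\|_M=\sup_B R^{-\lambda}\|f\|_{L_p(B)}.$$
The closures of $\mathcal D$ and $\mathcal D(\ell_q)$ in them are $\mathring M$ and $\mathring M(\ell_q)$.

A **block** on $B$ is an $L_{p'}$ function vanishing outside $B$. The **block spaces** $H$ and $H(\ell_{q'})$ are defined by the norm
$$\|g\|_H=\inf\Big\{\sum_i R_i^\lambda\|a_i\|_{p'}:\ g=\sum_i a_i\ \text{a.e.},\ a_i\text{ a block on a ball of radius }R_i\Big\}.$$
Hölder's inequality gives
$$\sum_i\int|f|\,|a_i|\le\|f\|_M\sum_iR_i^\lambda\|a_i\|_{p'}.\tag{1}$$
So these series converge absolutely a.e. and can be paired termwise with Morrey functions. Concatenating decompositions shows that $\|\cdot\|_H$ is countably subadditive. Also, $\mathcal D$ is dense in $H$: truncate the series and approximate each block in $L_{p'}$ inside its ball.

In [RS] the spaces $M$, $\mathring M$, $H$ are called $L^r_p$, $\mathring L^r_p$, $H^\varrho L_{p'}$, where $\varrho=-n-r$. The appendix checks that the definitions agree.

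By (1), $H$ is a space of bounded functionals on $\mathring M$. It is in fact the whole dual [RT], but we do not use this. We construct the element of $H$ representing each functional that occurs.

**Theorem** ([RS, Theorem 4.3]). *Let $T_j$, $j\in\mathbb N_0$, map $\mathcal D$ into the bounded continuous functions, and write $Tf=(T_jf_j)_j$. Assume:*

* **(i)** *The $T_j$ are linear, or they are real-valued and satisfy $T_j(\phi+\psi)\le T_j\phi+T_j\psi$, $\;T_j(-\phi)=T_j\phi$ and $T_j0=0$.*
* **(ii)** *For all $j$, all $\phi\in\mathcal D$ and all $y\notin\operatorname{supp}\phi$,*
$$|T_j\phi(y)|\le c_1\int\frac{|\phi(z)|}{|y-z|^n}\,dz.$$
* **(iii)** *$\|Tf\|_p\le c_2\|f\|_p$ for all $f\in\mathcal D(\ell_q)$.*

*Then the following hold.*

1. *Each $T_j$ has a unique continuous extension $\mathring T_j:\mathring M\to\mathring M$. It is bounded, and $(\mathring T_j)_j$ is bounded on $\mathring M(\ell_q)$.*
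2. *If the $T_j$ are linear, the dual operators $\mathring T_j'$ are bounded on $H$, and $(\mathring T_j')_j$ is bounded on $H(\ell_{q'})$. If the $T_j$ are also formally self-adjoint, then $\mathring T_j'$ is the unique bounded linear extension of $T_j$ to $H$.*
3. *If the $T_j$ are linear, they have bounded linear extensions $\widetilde T_j:M\to M$ such that $(\widetilde T_j)_j$ is bounded on $M(\ell_q)$.*

As in [RS], formal self-adjointness is used in the form $\langle T_j\phi,\psi\rangle=\langle\phi,T_j\psi\rangle$ for $\phi,\psi\in\mathcal D$.

## 2. Earlier proofs and what is new

Condition (ii) is due to Soria and Weiss [SW]. The Morrey estimate for test functions follows from a classical splitting into near and far parts (see [P, N]). The remaining work is to define the operator on $M$, where $\mathcal D$ is not dense, to show that it preserves $\mathring M$, and to treat $H$. I know of four approaches.

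**Biduality.** The proof in [RS], which develops [RT], is the only published proof of the complete statement that I know. It establishes $\mathring M(\ell_q)'=H(\ell_{q'})$ and $H(\ell_{q'})'=M(\ell_q)$. It proves the invariance of $\mathring M(\ell_q)$ by decay estimates and an approximation result. It then takes adjoints twice.

**Weighted inequalities.** Chiarenza and Frasca [CF] derived Morrey estimates using powers of the maximal function of $\chi_B$ as weights. Triebel [T] (see also [RS, §4.2.2]) and Duoandikoetxea and Rosenthal [DR] define operators on $M$ by embedding $M$ in weighted Lebesgue spaces. This route needs a global inequality $\|wTf\|_p\le C\|wf\|_p$. Under (i)–(iii), one must first prove such an inequality, which is a vector-valued form of the theorem of [SW].

**Direct local definitions and estimates.** If $T$ has a kernel, one can define $Tf$ on $B$ as $T(f\chi_{2B})$ plus a kernel integral; see [H] and, for Banach-valued convolution operators, [SS, Theorem 2.2]. This gives a short proof of part 3 for such operators. Local estimates for sublinear operators appear in [GAKS] and in work of N. Samko (see [AAS, §2]), with the size condition assumed beyond $\mathcal D$. The invariance of $\mathring M$ under maximal and singular operators is studied in [AAS], using a description of $\mathring M$ by three vanishing conditions.

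**Block decompositions.** Operators can be estimated on block spaces one block at a time; see [A] and [LYH, §2.3]. This is a separate argument from the Morrey estimate.

**What is new.** I borrow the splitting, the weights, the embedding idea and the blockwise estimate from these works. The new observation is that the whole theorem follows from the *local* inequality
$$\|Tf\|_{L_p(B)}\le C\|w_Bf\|_p$$
for test functions, where $w_B$ is the weight defined below. Inequalities with a smaller weight on the left are classical (compare [R]). This one is much easier than the global weighted inequality, because $Tf$ is estimated on only one ball. It replaces the earlier ingredients as follows.

| Task | Earlier ingredients | Here |
|---|---|---|
| Define $T$ on $M(\ell_q)$ | Two duality theorems, a global weighted theorem, or a kernel | Extend the local inequality by continuity |
| Preserve $\mathring M(\ell_q)$ | Decay and approximation, or vanishing conditions | $L_p\cap L_\infty\subset L_{-n/r}$ |
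| Bound the duals on $H(\ell_{q'})$ | Vector-valued Morrey duality, or a separate operator estimate | Transpose the same inequality |

The inclusion $L_{-n/r}\subset\mathring M$ is also used in [RS, §4.2.2], for Calderón–Zygmund operators.

Besides the inequalities of Hölder and Minkowski, we use two textbook facts. Test functions are dense in Lebesgue spaces with finite exponents and a positive continuous weight. The dual of $L_p(\ell_q)$ is isometrically $L_{p'}(\ell_{q'})$ under $\langle\cdot,\cdot\rangle$ [BP].

Section 4 records three additions to the statement in [RS]: part 3 holds in the sublinear case, the functions $T_j\phi$ need not be continuous or bounded, and the bidual extension has an explicit formula.

## 3. Proof of the theorem

Fix $s$ with $\lambda<s<n/p$, and put
$$w_B(z)=\max\{1,|z-x|/R\}^{-s}.$$
Constants $C$ depend only on $n,p,\lambda,s,c_1,c_2$. In both cases of (i), we have pointwise
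$$|Tf-Tg|\le|T(f-g)|,\qquad f,g\in\mathcal D(\ell_q).\tag{2}$$
Indeed, in the second case $T_j\phi-T_j\psi\le T_j(\phi-\psi)$, and the right side is symmetric in $\phi$ and $\psi$.

### Step 1. The local inequality

We claim that
$$\|Tf\|_{L_p(B)}\le C\|w_Bf\|_p,\qquad f\in\mathcal D(\ell_q).\tag{3}$$
Choose $\eta\in\mathcal D$ with $\chi_{2B}\le\eta\le\chi_{3B}$. By (2), $|Tf|\le|T(\eta f)|+|T((1-\eta)f)|$. Since $\eta\le3^sw_B$, (iii) gives $\|T(\eta f)\|_p\le C\|w_Bf\|_p$.

For $y\in B$ and $z\notin2B$ we have $|y-z|\ge|z-x|/2$. So (ii), Minkowski's inequality in $\ell_q$ and Hölder's inequality give, for $y\in B$,
$$
\begin{aligned}
|T((1-\eta)f)(y)|&\le C\int_{|z-x|\ge2R}\frac{|f(z)|}{|z-x|^n}\,dz\\
&\le C\|w_Bf\|_p\,R^{-s}\Big(\int_{|z|\ge2R}|z|^{(s-n)p'}dz\Big)^{1/p'}
\le CR^{-n/p}\|w_Bf\|_p.
\end{aligned}
$$
The last integral converges because $s<n/p$. Taking the $L_p(B)$ norm proves (3).

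### Step 2. Extension by continuity

Any two of the weights $w_B$ are comparable. Hence the space $X=\{f:w_Bf\in L_p(\ell_q)\}$ and its topology do not depend on $B$. The subspace $\mathcal D(\ell_q)$ is dense in $X$.

By (2) and (3), $T$ maps $X$-Cauchy sequences to sequences that are Cauchy in every $L_p(B;\ell_q)$. It therefore has a unique continuous extension $\widetilde T:X\to L_p^{\rm loc}(\ell_q)$, and for every ball $B$,
$$\|\widetilde Tf-\widetilde Tg\|_{L_p(B)}\le C\|w_B(f-g)\|_p,\qquad f,g\in X.\tag{4}$$
We have $\widetilde T0=0$, and $\widetilde T$ is linear if the $T_j$ are. Restricting to sequences with one nonzero entry gives scalar extensions $\widetilde T_j$. The identity $\widetilde Tf=(\widetilde T_jf_j)_j$ holds on $\mathcal D(\ell_q)$, and hence on $X$ by continuity.

### Step 3. A geometric series

Let $A_0=B$ and $A_k=2^kB\setminus2^{k-1}B$ for $k\ge1$. Then $w_B\le C2^{-ks}$ on $A_k$. Since $s>\lambda$,
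$$\sum_{k\ge0}2^{-ks}(2^kR)^\lambda\le CR^\lambda.$$
For $f\in M(\ell_q)$ we have $\|f\chi_{A_k}\|_p\le(2^kR)^\lambda\|f\|_M$. For $h\in L_{p'}(\ell_{q'})$, the function $w_Bh\chi_{A_k}$ is a block on $2^kB$ with $L_{p'}$ norm at most $C2^{-ks}\|h\|_{p'}$. Summing over $k$ gives
$$\|w_Bf\|_p\le CR^\lambda\|f\|_M,\qquad\|w_Bh\|_H\le CR^\lambda\|h\|_{p'}.\tag{5}$$

### Step 4. The three assertions

**Part 3.** By (5), $M(\ell_q)\subset X$. Combining (4) and (5) and taking the supremum over $B$ gives
$$\|\widetilde Tf-\widetilde Tg\|_M\le C\|f-g\|_M,\qquad f,g\in M(\ell_q).\tag{6}$$
Now take $g=0$.

**Part 1.** Put $u=-n/r\in(p,\infty)$. Hölder's inequality gives $\|h\|_M\le C\|h\|_u$. Since $\mathcal D$ is dense in $L_u$, it follows that $L_u\subset\mathring M$. Thus, for $\phi\in\mathcal D$,
$$T_j\phi\in L_p\cap L_\infty\subset L_u\subset\mathring M.\tag{7}$$
As $T_j0=0$, the operator $T$ maps $\mathcal D(\ell_q)$ into $\mathring M(\ell_q)$. By (6), $\widetilde T$ maps $\mathring M(\ell_q)$ continuously and boundedly into itself. Put $\mathring T_j=\widetilde T_j|_{\mathring M}$. Uniqueness follows from the density of $\mathcal D$ in $\mathring M$.

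**Part 2.** Let the $T_j$ be linear and let $g\in H(\ell_{q'})$. Write $g=\sum_ia_i$, with blocks $a_i$ on balls $B_i$ and $\sum_iR_i^\lambda\|a_i\|_{p'}\le2\|g\|_H$. By (4),
$$|\langle\widetilde Tf,a_i\rangle|\le C\|a_i\|_{p'}\|w_{B_i}f\|_p,\qquad f\in X.$$
The duality of $L_p(\ell_q)$ therefore provides $h_i$ with $\|h_i\|_{p'}\le C\|a_i\|_{p'}$ and $\langle\widetilde Tf,a_i\rangle=\langle f,w_{B_i}h_i\rangle$ for all $f\in X$. By (5), the function $b=\sum_iw_{B_i}h_i$ satisfies
$$\|b\|_H\le C\sum_iR_i^\lambda\|a_i\|_{p'}\le C\|g\|_H.$$
Summing over $i$, as (1) and (6) allow, gives
$$\langle\widetilde Tf,g\rangle=\langle f,b\rangle,\qquad f\in M(\ell_q).\tag{8}$$
Take $f$ with a single nonzero entry, lying in $\mathring M$. Then (8) says that $\mathring T_j'g_j=b_j$. So $(\mathring T_j')_j$ is bounded on $H(\ell_{q'})$, and in particular each $\mathring T_j'$ is bounded on $H$.

If $T_j$ is formally self-adjoint, then for $\phi,\psi\in\mathcal D$,
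$$\langle\phi,\mathring T_j'\psi\rangle=\langle T_j\phi,\psi\rangle=\langle\phi,T_j\psi\rangle.$$
Thus $\mathring T_j'$ extends $T_j$. It is the only bounded linear extension, because $\mathcal D$ is dense in $H$. ∎

## 4. Three additions

None of the following is needed for the theorem.

**(a) Part 3 holds in the sublinear case.** The proof of (6) did not use linearity. In the second case of (i), $\widetilde T$ is therefore a bounded Lipschitz extension of $T$ to $M(\ell_q)$.

**(b) Continuity and boundedness of $T_j\phi$ are unnecessary.** The theorem holds for maps $T_j:\mathcal D\to L_p$, with (i) and (ii) understood almost everywhere.

Only the conclusion of (7) needs a new argument. Let $\phi\in\mathcal D$ and $h=T_j\phi$. Choose $\mu\in(\lambda,n/p)$, and let $M_\mu$ be the Morrey space with $\mu$ in place of $\lambda$. The hypotheses do not involve $\lambda$, so (6) applied with $\mu$ shows that $h\in L_p\cap M_\mu$.

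Let $\rho_k$ be standard nonnegative mollifiers, and put $h_k=\rho_k*(h\chi_{B(0,k)})\in\mathcal D$. Then $h_k\to h$ in $L_p$, and $\|h_k\|_{M_\mu}\le\|h\|_{M_\mu}$ by Minkowski's inequality. Directly from the definition of the norms,
$$\|h-h_k\|_M\le\|h-h_k\|_p^{1-\lambda/\mu}\,\|h-h_k\|_{M_\mu}^{\lambda/\mu}\longrightarrow0.$$
Hence $h\in\mathring M$.

**(c) The extension is explicit.** Since $L_p(\ell_q)$ embeds continuously in $X$, the operator $\widetilde T$ agrees on $L_p(\ell_q)$ with the continuous extension $T_{(p)}$ provided by (2) and (iii). For $f\in M(\ell_q)$, dominated convergence gives $f\chi_{B(0,N)}\to f$ in $X$. Therefore
$$\widetilde Tf=\lim_{N\to\infty}T_{(p)}\big(f\chi_{B(0,N)}\big)\quad\text{in }L_p^{\rm loc}(\ell_q).$$
In particular, $\widetilde Tf$ does not depend on $s$. In the linear case, (8) gives $\langle\widetilde T_jf,g\rangle=\langle f,\mathring T_j'g\rangle$ for all $f\in M$ and $g\in H$. So this limit is exactly the bidual extension constructed in [RS].

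## Appendix. Agreement with the definitions in [RS]

For $M$, [RS] gives both our norm and an equivalent one using the cubes $Q_{J,m}=2^{-J}(m+[-1,1]^n)$, where $J\in\mathbb Z$ and $m\in\mathbb Z^n$.

The space $H^\varrho L_{p'}$ is defined there by series converging in $\mathcal S'$, with one block $a$ on each $Q_{J,m}$. That block contributes $2^{J(n/p'+\varrho)}\|a\|_{p'}=2^{-J\lambda}\|a\|_{p'}$ to the norm. Every ball lies in such a cube of comparable size, and conversely. Blocks on the same cube can be added without increasing their total contribution. Since $\mathcal S\subset M$, (1) shows that the sums in $\mathcal S'$ and almost everywhere agree. Thus $H^\varrho L_{p'}=H$ with equivalent norms.

The vector-valued space is defined in [RS] by requiring $g_j\in H$ for all $j$ and $|g|\in H$, with norm $\||g|\|_H$. Suppose that $|v|\le A:=\sum_i|a_i|$, where $v$ and the blocks $a_i$ may each be scalar or vector-valued, and $\sum_i R_i^\lambda\|a_i\|_{p'}<\infty$. Then
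$$v=\sum_i\frac{|a_i|}{A}\,v\qquad(0/0:=0)$$
is a block decomposition whose $i$th term is dominated by $|a_i|$. Apply this to $v=|g|$ and $v=g_j$, starting from a decomposition of $g$. Then apply it to $v=g$, starting from a decomposition of $|g|$. It follows that the two definitions give the same space and that $\|g\|_H=\||g|\|_H$.
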